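\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Stable equivalence of open books without contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giroux and Goodman proved that the homology class of the associated plane field
is the only obstruction for two open books in a closed oriented three-manifold
to have a common stabilization by Hopf plumbings. Their argument rests on the
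Giroux correspondence and on Eliashberg's classification of overtwisted contact
structures. We give a short topological proof that uses neither. A link threaded
through the critical points of a Morse function becomes fibered once enough full
twists are inserted in it. Every open book has a stabilization of this form, and
the theorem follows by moving the function along a generic path.
\end{abstract}

\maketitle

Throughout, $M$ is a closed, connected, oriented three-manifold. An \emph{open
book} in~$M$ is given by a non-empty link $K$, the \emph{binding}, and a fibration
$\theta\colon M\setminus K\to\Sph^1=\R/2\pi\Z$ that restricts to the angular
coordinate in a tube around~$K$. The closure of a fiber is a \emph{page}; it is a
connected oriented surface with boundary~$K$.

Open books exist by a theorem of Alexander, and Stallings~\cite{St} showed how to
enlarge them. Take a proper arc $a$ in a page $F$, and attach to $F$ a band that
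completes a neighborhood of $a$ to an annulus. Suppose that the core of this
annulus bounds a disk with interior disjoint from~$F$ and that its two boundary
curves link once, with either sign. The new surface is then again a page, and is
said to come from $F$ by a \emph{Hopf plumbing} along~$a$. The result of finitely
many Hopf plumbings is called a \emph{stabilization}.

An open book also has a cooriented \emph{plane field}. Away from the binding it
is $\ker d\theta$. In a tube around $K$ with coordinates $(r,\theta,z)$, where $z$
increases along $K$, it is the kernel of $\rho(r)\,dz+r^2d\theta$, the function
$\rho\ge0$ being positive near $K$ and zero near the boundary of the tube. The
points where two generic plane fields $\xi,\xi'$ are opposite form an oriented
closed curve. Its class $c(\xi,\xi')\in H_1(M)$ is the primary difference class of
obstruction theory, so it is homotopy invariant and
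$c(\xi,\xi'')=c(\xi,\xi')+c(\xi',\xi'')$. (All homology has integer coefficients.)
The fields are \emph{homologous} when $c(\xi,\xi')=0$. Our purpose is to give an
elementary proof of the following result.

\begin{theorem}[Giroux--Goodman \cite{GG}]\label{t:main}
Two open books in $M$ have a common stabilization, up to isotopy, precisely when
their plane fields are homologous.
\end{theorem}

The condition is empty when $H_1(M)=0$, so the theorem contains a conjecture of
Harer~\cite{Ha}:

\begin{corollary}
Every fiber surface in the three-sphere is related to the disk by Hopf plumbings
and their inverses.
\end{corollary}

Giroux and Goodman deduce Theorem~\ref{t:main} from two deep theorems of contact
geometry. One is Giroux's theorem that open books carrying the same contact
structure have a common positive stabilization~\cite{Gi}, for which detailed
proofs have since been given by Breen, Honda and Huang~\cite{BHH} and by Licata
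and V\'ertesi~\cite{LV}. The other is Eliashberg's classification of overtwisted
contact structures~\cite{El}. They also need the full homotopy classification of
plane fields. We know of no proof that avoids this route. Finding one is a stated
motivation of Bode~\cite{Bo}, and Kindred~\cite[Section~2.3]{Ki} records an
elementary proof of Harer's conjecture as an open problem.

The proof below uses none of these results. It quotes three classical facts: that
plumbing produces open books, that a fibration is determined by its cohomology
class, and the Reidemeister--Singer theorem in Cerf's form
(Theorems~\ref{t:stallings}, \ref{t:unique} and~\ref{t:cerf}). The first two are
also used in~\cite{GG}.

Here is the idea. In dimension three a Morse singularity $h=\pm(x^2+y^2-z^2)$ is
invariant under rotation about an axis, so $\arg(x+iy)+Nh$ has no critical point
off this axis. Hence a nullhomologous link that runs through all critical points of
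a Morse function along their axes, and is monotone elsewhere, yields a fibration
for large~$N$. Every open book has a stabilization obtained in this way
(Section~\ref{s:height}). The pages are then so closely packed that elementary
braid moves on the link are realized by Hopf plumbings, and these moves destroy all
information except a homology class (Section~\ref{s:braids}). Finally, the birth
of two critical points is one more Hopf plumbing (Section~\ref{s:proof}).

Several ingredients are borrowed. Lemma~\ref{l:half} is the observation behind
Stallings's theorem on homogeneous braids~\cite{St}. Adding a large multiple of one
circle-valued function to another is familiar from Thurston's fibered
cones~\cite{Th}. Closed braids relative to a Morse map appear in work of Hirasawa
and Rudolph~\cite{HR}, and fibered knots in twist families in work of Baker and
Motegi~\cite{BM}. The crossing change of Lemma~\ref{l:moves}(b) is a Stallings twist
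of the sort that Yamamoto~\cite{Ya} realized by one plumbing and one deplumbing.
The chain $K_\dn$ that records the plane field is an Euler chain in the sense of
Turaev~\cite{Tu}.

\section{Plumbing}\label{s:plumbing}

A \emph{marking} of an oriented link $K$ is a class in $H_2(M,K)$ with boundary
$[K]$. We think of it as a $2$--chain bounded by $K$ or, dually, as a homotopy class
of maps $M\setminus K\to\Sph^1$ of degree one on each meridian. Markings follow
links through their modifications: an isotopy adds its trace, and a change inside
disjoint balls adds a chain contained in those balls. The binding of an open book
is marked by a page, and a marked link arising in this way is called
\emph{fibered}.

\begin{theorem}[Stallings \cite{St}; see also Gabai \cite{Ga}]\label{t:stallings}
A Hopf plumbing on a page of an open book gives a page of another open book, which
can be taken to agree with the first outside a ball.
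\end{theorem}

\begin{theorem}[Waldhausen \cite{Wa}, Laudenbach--Blank \cite{LB}]\label{t:unique}
Two open books with the same marked binding are isotopic.
\end{theorem}

We may therefore identify open books with fibered marked links, and we only need to
know what plumbing does to the binding. Let $b$ be a neighborhood of the arc $a$ in
the page $F$, regarded as a band with core~$a$. Up to isotopy, a Hopf plumbing along
$a$ attaches a copy of $b$ that has been pushed to one side of $F$ and given one
full turn. Consequently:
\begin{quote}
\emph{The Hopf plumbings along $a$ are the surgeries of $K$ along the two bands with
core $a$ that differ from $b$ by one full turn.}
\end{quote}
In particular, the side to which the band is pushed does not matter. If $a$ is
parallel to the boundary, the plumbing is a connected sum with a Hopf link: it adds
to $K$ a meridian, with whichever orientation we like.

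Call two open books \emph{stably equivalent} if they have isotopic stabilizations.

\begin{lemma}\label{l:transitive}
Stable equivalence is an equivalence relation.
\end{lemma}

\begin{proof}
Given two single plumbings on a page $F$, make the endpoints of their arcs distinct
and put the two bands on opposite sides of~$F$. The union of $F$ with both bands is
a single plumbing on each of the two surfaces. By filling a rectangular grid with
such squares, we see that any two stabilizations of one open book have a common
stabilization. This gives transitivity.
\end{proof}

Suppose that an arc $a$ in a surface $P$ meets a link only at its ends, where the
link crosses $P$ transversely. To \emph{insert a half twist along $a$} is to replace
these two strands, in a thin collar of $P$, by an elementary braid that exchanges
them along~$a$. When the strands cross $P$ in the same direction the result is an
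oriented link, and the \emph{sign} of the half twist is that of the new crossing.

\begin{lemma}\label{l:half}
Let $a$ be a proper arc in a page $F$, contained in a cooriented surface~$P$.
Suppose that the binding $K$ crosses $P$ with the same sign $\eps$ at both ends of
$a$, and that the oriented tangent planes of $F$ and $P$ are nowhere opposite
along~$a$. Then inserting a half twist of sign $\eps$ along $a$ is a Hopf plumbing.
The band can be attached just above $P$, leaving $F$ unchanged near~$P$.
\end{lemma}

\begin{proof}
Take oriented coordinates near $a$ in which $P=\{z=0\}$ is cooriented by $z$, the
arc $a$ is the segment $[-1,1]$ of the $x$--axis, and $K=\{x=\pm1,\ y=0\}$. A band
with core $a$ is described by a unit normal field $\nu$ along $a$; its edges are
$a\pm t\nu$ with $t>0$ small. For the band $b\subset F$, choose $\nu$ so that
$(\partial_x,\nu)$ orients~$F$. As $K=\partial F$, the vector $\nu$ moves from
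$-\eps\partial_z$ to $\eps\partial_z$, and by hypothesis it avoids $-\partial_y$. Up
to homotopy it thus makes a half turn through~$\partial_y$.

Look from the side $y<0$, with $x$ to the right and $z$ upward. The edge $a+t\nu$
passes behind the other edge; from left to right it rises if $\eps=+$ and falls if
$\eps=-$. So surgery along $b$ inserts the half twist of sign $-\eps$. The band that
makes a half turn through $-\partial_y$ inserts the half twist of sign $\eps$, and it
differs from $b$ by one full turn.

Since the tangent planes are never opposite, we can push $a$ to the positive sides
of $F$ and $P$ at once, sliding its ends along $K$, and attach the band there.
\end{proof}

\section{Height functions}\label{s:height}

Fix an oriented chart $\C\times\R\subset M$ and two disjoint unit disks $D_+,D_-$ in
$\C\times\{0\}$, cooriented upward. Put $U_\pm=\partial D_\pm$ and $U=U_+\cup U_-$.
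Near each disk we use coordinates $(w,z)\in\C\times\R$ with origin at its center.

\begin{definition}
A \emph{height function} is a smooth map $h\colon M\setminus U\to\Sph^1$ such that:
\begin{itemize}
\item $h=\arg(1-|w|^2+iz)$ near $D_\pm$, and $h$ vanishes only on these disks;
\item the critical points are nondegenerate, of index $1$ or $2$, with distinct
values in $(0,2\pi)$;
\item the regular levels between the first and last critical values are connected.
\end{itemize}
An oriented link $K\subset M\setminus U$ is \emph{adapted} to $h$, of \emph{degree}
$n\ge1$, if:
\begin{itemize}
\item $K$ meets $D_+$ in $n$ positive points and $D_-$ in $n$ negative points;
\item $K$ passes through all critical points of $h$, and $h|_K$ has a nondegenerate
maximum at those of index $1$, a nondegenerate minimum at those of index $2$, and no
other critical point.
\end{itemize}
\end{definition}

The critical points cut an adapted link into strands of two \emph{kinds},
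\emph{ascending} and \emph{descending}. We write $K=K_\up+K_\dn$ for the resulting
decomposition as a $1$--chain; the boundary of $K_\dn$ depends only on~$h$. As the
level rises from $0$ to $2\pi$, a point of index $1$ absorbs one strand of each kind
and a point of index $2$ emits one of each. We call the degree \emph{large} if it
exceeds the number of points of index $1$ by at least two. Every regular level then
meets at least two strands of each kind.

In a Morse chart where $h=\mathrm{const}\pm(x^2+y^2-z^2)$, an adapted link has the
form $t\mapsto t\,q(t)$, where $q$ is a path on one sheet of the hyperboloid
$x^2+y^2-z^2=-1$. We call this sheet the \emph{direction} of the link at the critical
point. Deforming $q$ near $t=0$ keeps the link adapted. Thus, after an isotopy through
adapted links, $K$ is the $z$--axis near the critical point, oriented according to
its direction.

Let $\chi\colon\Sph^1\to\Sph^1$ be a map of degree one that equals $0$ outside a small
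interval $[-\delta,\delta]$. Define a diffeomorphism $\tau$ of $M\setminus U$ by
\[
\tau(w,z)=\bigl(e^{\pm i\chi(h)}w,\,z\bigr)\quad\text{near }D_\pm
\]
and by the identity elsewhere. It is supported in two thin balls $B_\pm\supset D_\pm$,
it is the same for all height functions, and shrinking $\delta$ changes it only by an
isotopy. If $K\subset M\setminus U$ is a marked link, the marked link $\tau^NK$ is
obtained by inserting $N$ right-handed full twists in the strands through $D_+$ and
$N$ left-handed ones in the strands through~$D_-$. Its isotopy class depends only on
the isotopy class of $K$ in $M\setminus U$.

\begin{lemma}\label{l:fibered}
If $K$ is a marked link adapted to $h$, then $\tau^NK$ is fibered for all large~$N$.
If $K'$ is a second such link, then for large $N,N'$ the plane fields $\xi$ of
$\tau^NK$ and $\xi'$ of $\tau^{N'}K'$ satisfy
\[
c(\xi,\xi')=\pm[K_\dn-K'_\dn],
\]
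with a universal sign.
\end{lemma}

\begin{proof}
Straighten $K$ near the critical points as above. Represent the marking by $\arg f$,
where $f\colon M\to\C$ is an equation of $K$, that is, $f$ vanishes transversely with
oriented zero set~$K$. On finitely many disjoint balls we may prescribe $f$ to be any
local equation of $K$, because the first homology of the complement of $K$ in a ball
is generated by meridians. Take $f=x\pm iy$ in the Morse charts. As $\arg f$ has degree
$\pm n$ on $U_\pm$, we may also take $\arg f=\pm n\arg w$ near $U_\pm$. Put
\begin{equation}\label{e:theta}
\theta=\arg f+Nn\,h .
\end{equation}

Near a point of $K$ that is regular for $h$, the pair $(f,h)$ is a coordinate system.
Hence near every point of $K$, critical or not, there is a rotation about $K$ that
preserves $h$ and increases $\arg f$. Near $U$, rotating $w$ preserves $h$ and changes
$\arg f$. So $d\theta\ne0$ on a neighborhood of $K\cup U$ independent of~$N$. On the
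compact complement of this neighborhood $dh\neq0$, so $d\theta\ne0$ there too for
large~$N$.

Near $U_\pm$ we have
\[
\theta\circ\tau^{-N}=\pm n\arg w+Nn\bigl(h-\chi(h)\bigr).
\]
The last term lifts to a real function invariant under rotation of~$w$. Multiply it by
an invariant cutoff function vanishing near~$U$. This creates no critical point, and
the resulting map extends over~$U$. We obtain an open book with binding $\tau^NK$,
given by \eqref{e:theta} outside $B_\pm$. It has the right marking because $h$ is
real-valued outside these balls.

Let $B$ be the union of $B_\pm$ and of small balls around the critical points. We
compare $\xi$ with $\ker dh$ outside~$B$. Off $K$, the form defining $\xi$ is never a
negative multiple of $dh$: near $K$ it is positive on the rotation above, and
elsewhere $d\theta/Nn$ is close to $dh$. Along $K$ it is a positive multiple of $dz$,
and we may take $z=\pm h$ according to the kind of the strand. So the two fields are
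opposite exactly along $K_\dn$. They are transversely so, with the same local model on
every strand, since $r^2d\theta$ has a nondegenerate zero in the normal disk. By
additivity, the stated formula holds in $H_1(M,B)$, into which $H_1(M)$ injects.
\end{proof}

Conversely, this construction reaches a stabilization of every open book.

\begin{proposition}\label{p:normal}
Given an open book, there is a height function $h$ with the following property. For
every sufficiently large $n$, there is a marked link $K$ of degree $n$ adapted to $h$
such that $\tau^NK$ is isotopic to a stabilization of the open book for all $N\ge0$.

For two open books whose pages have equal Euler characteristic, the two functions can
be chosen to agree near $U$ and on a common set $h^{-1}[-\kappa,\kappa]$ that lies in a
ball and contains just the first and last critical points.
\end{proposition}

\begin{proof}
Let $F_0$ be a page, with Euler characteristic $2-k$. It is a regular neighborhood of
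two disks together with $k$ disjoint arcs joining one to the other. Indeed, $2j+1$
suitable arcs give genus $j$ and connected boundary, and each parallel copy of an arc
adds a boundary component. After an isotopy, the disks are $D_\pm$ and $F_0$ agrees
with $\C\times\{0\}$ near the disks and the first arc.

Let $R\subset F_0$ consist of slightly smaller concentric disks, joined by thin bands
along the arcs. Its oriented boundary meets each of $D_\pm$ in $k$ arcs, which we call
\emph{corners}. The rest of the boundary consists of $k$ sides running from $D_+$ to
$D_-$ and $k$ sides running back. Choose a small function $g\colon R\to\R$ such that:
\begin{itemize}
\item $g>0$ on the former sides and $g<0$ on the latter;
\item $g$ has exactly one zero on each corner, a simple one;
\item $g$ vanishes near the centers of $D_\pm$ and on the radii leading to these zeros.
\end{itemize}
The graph $F$ of $g$, in a collar of $F_0$, is isotopic to $F_0$. Its boundary $K$
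crosses $D_\pm$ in $k$ points of sign~$\pm$. These points cut $K$ into arcs
$l_1,\dots,l_k$ above $F_0$ and arcs $r_1,\dots,r_k$ below it, numbered like the bands.

The page $F_0$ and the opposite page split $M$ into two handlebodies, each a one-sided
thickening of~$F_0$. The upper one is therefore made of collars of $D_\pm$ and
one-handles with cores $l_1,\dots,l_k$. This handle decomposition extends
$\arg(1-|w|^2+iz)$ to a Morse function on the upper handlebody minus $U$, equal to $0$
on the disks and to $\pi$ on the rest of the boundary. Its critical points have
index~$1$, and their descending manifolds are the $l_i$. In the same way, the lower
handlebody carries a function with values in $[\pi,2\pi]$ whose critical points have
index $2$ and ascending manifolds~$r_i$. We let $l_1$ carry the first critical point
and $r_1$ the last. Each of these two handles joins $D_+$ to $D_-$, so the levels in
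between are connected. We get a height function $h$ to which $K$ is adapted, of
degree~$k$.

For two open books with the same $k$, we can take $R$ and $g$ to be the same near the
disks and the first band. The construction of $h$ then starts in the same way for
both, in a thin neighborhood of $D_+\cup D_-\cup l_1\cup r_1$. This gives the last
assertion of the proposition.

To raise the degree to $n>k$ without changing $h$, enlarge $R$ near one zero of $g$ on
a corner of each disk by $n-k$ narrow tongues that reach just beyond $U_\pm$. Each disk
now contains $n$ corners. Let $g$ change sign once on each corner and once at the tip of
each tongue, and let it vanish on the radii as before. This replaces a short arc of $K$
by a flat helix that winds $n-k$ times around $U_\pm$. We choose $g$ so that
$\arg(1-|w|^2+ig)$ is monotone along the helix. The new graph $F$ is still isotopic to
$F_0$, and $K=\partial F$ is adapted, of degree~$n$.

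Finally, $F\cap D_\pm$ contains $n-1$ arcs that join consecutive points of
$K\cap D_\pm$ by following the radii and passing near the center. The half twists along
them are the standard generators of the braid group. Since $F$ is a graph, its tangent
planes are never opposite to those of $D_\pm$. By Lemma~\ref{l:half}, inserting any one
of these generators with sign $\pm$ is a Hopf plumbing that leaves $F$ unchanged near
$D_\pm$, so it can be followed by any other. The $N$ full twists at $D_\pm$ are a product
of generators of sign~$\pm$. Hence $\tau^NK$ is a stabilization of~$K$.
\end{proof}

\section{Braids}\label{s:braids}

For marked links in $M\setminus U$, write $K\approx K'$ if $\tau^NK$ and $\tau^NK'$ are
fibered and stably equivalent for all large~$N$. This relation is transitive by
Lemma~\ref{l:transitive}.

\begin{lemma}\label{l:moves}
Let $K$ be a marked link adapted to $h$, and let $a$ be an arc in a non-zero regular
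level that meets $K$ exactly at its ends. Then $K\approx K'$ in each of the following
cases:
\begin{itemize}
\item[(a)] $a$ joins strands of the same kind, and $K'$ is obtained by inserting a half
twist along~$a$;
\item[(b)] $a$ joins strands of different kinds, and $K'$ is obtained by inserting a
full twist along~$a$;
\item[(c)] $a$ joins strands of different kinds, and $K'$ is obtained by surgery along
a band with core $a$ that differs by one full turn from a band transverse to the levels.
\end{itemize}
\end{lemma}

\begin{proof}
Surround $a$ by a box with oriented coordinates $(w,z)$, $|w|\le2$, in which
$h=z+\mathrm{const}$ and $K$ consists of two vertical lines. We may suppose the box
disjoint from $B_\pm$. In it, $\tau^NK$ equals $K$ and the fibration is
$\arg f+Nnz+\mathrm{const}$, where the local equation $f$ is ours to choose. In (a) and
(b) the link $K'$ is also adapted. By symmetry between $K$ and $K'$, it is then enough
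to treat one of the two senses of twisting.

(a) Put the strands at $w=\pm1$, with $a=[-1,1]\times\{0\}$. Let $f$ be $1-w^2$ or its
conjugate, according to the kind. Then $a$ is a proper arc in a page. The conormal of
this page is non-negative on $\partial_z$, so Lemma~\ref{l:half} applies with
$P=\{z=0\}$.

(b) Put the descending strand at $w=0$ and the ascending one at $w=1$, and let
$f=(w-1)\bar w$. For $w=e^{it}$ with $0<t<2\pi$ we have $\arg f=(\pi-t)/2$. So the helix
\[
w=e^{it},\qquad z=\frac{t}{2Nn},\qquad 0\le t\le2\pi,
\]
is a proper arc in a page, with both ends on the ascending strand. Let $P$ be a strip
containing the helix and positively transverse to $\partial_z$. By Lemma~\ref{l:half},
the positive half twist along the helix is a Hopf plumbing.

Its result can be drawn on the cylinder $|w|=1$ with a single crossing. The ascending
strand now follows the helix once counterclockwise and goes on upward. There is also a
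new circle, made of the helix run backward and of the vertical segment between its ends.
Seen from outside the cylinder, both curves pass upward through $P$ at the crossing, the
strand moving to the right and the circle to the left. Since the crossing is positive,
the strand is in front. The circle can thus be shrunk radially to a meridian of the
descending strand. So our plumbing on $\tau^NK$ gives $\tau^NK'$ with a meridian added,
which is also a plumbing on $\tau^NK'$.

(c) Put the ascending strand at $w=-1$ and the descending one at $w=1$, with
$a=[-1,1]\times\{0\}$, and let $f=(1+w)(1-\bar w)=1-|w|^2+2i\operatorname{Im}w$. Then $a$
is a proper arc in a page, and this page is transverse to the levels along~$a$. The
surgery is therefore a Hopf plumbing.
\end{proof}

\begin{proposition}\label{p:unique}
Let $K$ and $K'$ be marked links adapted to $h$, with the same large degree and the same
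direction at each critical point. If $K'_\dn-K_\dn$ is nullhomologous in $M$, then
$K\approx K'$.
\end{proposition}

\begin{proof}
We turn $K'$ into $K$ by \emph{moves}: isotopies through adapted links and the operations
(a) and (b) of Lemma~\ref{l:moves}. These include all crossing changes between strands.

\emph{Step 1: braids in a product.} Consider a region $\Sigma\times I$ fibered by regular
levels, with $\Sigma$ connected, in which each kind of strand is either absent or present
at least twice. Take two braids in it with the same oriented ends. We claim that they are
related by moves if, for each kind, their difference is zero in $H_1(\Sigma)$.

Half twists let us match the permutations. Crossing changes then let us homotope each
strand separately, so for a kind with $m$ strands only an element of $\pi_1(\Sigma)^m$
remains. A loop described by one strand can be handed to any other strand of its kind, by
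inserting a half twist before the loop and the inverse half twist after it. This
identifies the $m$ factors with one another. Distinct factors commute and $m\ge2$, so what
is left is the total class in $H_1(\Sigma)$. This proves the claim.

\emph{Step 2: the difference between the links.} Straighten both links in the same Morse
charts, so that they agree near the critical points. With its critical point removed, a
critical level is a twice-punctured copy of the level below it (index~$1$) or above it
(index~$2$). It is thus connected, unless it is the first or the last. In that case it
consists of two punctured disks, each met by strands of only one kind. In all cases, a
level-preserving isotopy makes $K'$ agree with $K$ near the critical level. The same can be
done near the level~$0$.

Take $B_+\cup B_-$ to be the union of a thin tube around $U$ and of the levels close
to~$0$. Remove from $M$ these two balls and a thin layer around each critical level. What
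remains is a disjoint union $V$ of products as in Step~1, and $H_2(V)=0$. The links agree
outside~$V$. Their differences give classes
\[
\gamma_\up=[K'_\up-K_\up],\qquad \gamma_\dn=[K'_\dn-K_\dn]\qquad\text{in }H_1(V),
\]
and the difference of their markings gives a class $\sigma\in H_2(M,V)$ with
$\partial\sigma=\gamma_\up+\gamma_\dn$.

\emph{Step 3: removing the difference.} Each layer is the union of a ball around the
critical point and a product $P\times I$ in which the strands are vertical. Here $P$ is the
punctured critical level of Step~2. So $M$ is obtained from $V$ by attaching the products
$P\times I$ along $P\times\partial I$, and then some three-cells. Hence $H_2(M,V)$ is
generated by vertical annuli $\ell\times I$, where $\ell$ is a loop in some~$P$. In the
first and last layers $P$ has two components, both annuli. Their cores give the same
generator up to sign, because the two vertical annuli cobound, modulo $V$, the ball around
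the critical point. Thus, for either kind, $H_2(M,V)$ is generated by annuli $\ell\times I$
with $\ell$ based on a strand of that kind.

Drag the vertical segment of that strand of $K'$ once around $\ell$, avoiding the other
strands, and damp out the motion just above and below the layer. This is an isotopy through
adapted links, after which $K'$ again agrees with $K$ outside~$V$. It adds
$\pm[\ell\times I]$ to $\sigma$, adds the boundary of this class to the $\gamma$ of the chosen
kind, and leaves the other $\gamma$ alone. We can therefore add any element of $H_2(M,V)$ to
$\sigma$ by moving strands of one kind only.

By hypothesis $\gamma_\dn$ vanishes in $H_1(M)$, so it lies in $\partial H_2(M,V)$. Move
descending strands to make $\gamma_\dn=0$. Then move ascending strands to make $\sigma=0$,
which forces $\gamma_\up=0$. By Step~1, moves inside $V$ now make the links equal, and
$\sigma$ stays zero. The markings then agree too, since $H_2(M)\to H_2(M,V)$ is injective.
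\end{proof}

\section{Proof of the equivalence theorem}\label{s:proof}

It remains to change the height function. We use the following form of the
Reidemeister--Singer theorem; see Gay and Kirby \cite[Theorem~1.4 and Section~4]{GK}, and
compare Laudenbach~\cite{La}.

\begin{theorem}[Cerf \cite{Ce}, Gay--Kirby \cite{GK}]\label{t:cerf}
Let $W$ be a compact connected three-dimensional cobordism, a product along its sides,
between non-empty connected surfaces. Let $h_0,h_1$ be Morse functions on this cobordism that
agree near $\partial W$ and have connected levels, distinct critical values, and critical
points of index $1$ and $2$ only. Then they are joined by a path $h_s$, fixed near
$\partial W$, of functions with the same properties, except at finitely many values~$s_0$. At
each of these, either two critical values cross, or a pair of critical points is born or dies
on a level containing no other critical point. In the second case, in local coordinates
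depending smoothly on~$s$,
\begin{equation}\label{e:birth}
h_s=\mathrm{const}+x^2-y^2+z^3-\mu z,\qquad \mu=\pm(s-s_0).
\end{equation}
\end{theorem}

Call the other values of $s$ \emph{ordinary}. The nondegenerate critical points move along
\emph{branches}, which begin at $s=0$ or at a birth and end at $s=1$ or at a death. The next
lemma will let us prescribe directions independently at the two ends of the path.

\begin{lemma}\label{l:branches}
The path can be chosen so that no branch runs from $s=0$ to $s=1$.
\end{lemma}

\begin{proof}
For each critical point $p$ of $h_1$ in turn, we append a loop to the path. Near $p$, write
$h_1=h_1(p)+x^2-y^2\pm z^2$. Choose a generic loop $q_t(z)$ of compactly supported functions,
based at $0$, such that $z^2+q_t(z)$ acquires a second local minimum, then loses its original
one, and then returns to $z^2$. Replace $z^2$ by $z^2+\beta(x,y)\,\eps^2q_t(z/\eps)$, where
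$\beta$ is a bump function equal to $1$ near the origin. For small $\eps$, the critical points
in the chart stay on the $z$--axis, with values close to $h_1(p)$. Among them, those of
index~$1$ lie below those of index~$2$, so the levels stay connected. The branch that arrived
at $p$ dies during the loop, and a newborn branch takes its place.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem~\ref{t:stallings}, a Hopf plumbing alters the plane field only within a ball.
Stably equivalent open books therefore have homologous plane fields.

Conversely, take two open books whose plane fields are homologous, and let $\xi$ be one of
these fields. After some plumbings, the pages have the same Euler characteristic. Let $h_0,h_1$
be the height functions given by Proposition~\ref{p:normal}. Removing from $M$ the common set
$h_i^{-1}[-\kappa,\kappa]$ and a thin tube around $U$ leaves a cobordism $W$ between two annuli.
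Join $h_0$ to $h_1$ by a path $h_s$ that is fixed outside $W$ and, on $W$, is as in
Theorem~\ref{t:cerf} and Lemma~\ref{l:branches}.

Choose a degree $n$ that is large for every $h_s$ and for which Proposition~\ref{p:normal}
provides links $K_0$ and $K_1$. It is enough to show that $K_0\approx K_1$. Choose a direction
continuously along each branch, agreeing with that of $K_0$ at $s=0$ and with that of $K_1$ at
$s=1$. In $W$ this is possible by Lemma~\ref{l:branches}, and at the two critical points outside
$W$ the links have the same direction by construction.

For ordinary $s$, call a marked link $K$ \emph{good for $s$} if it is adapted to $h_s$, has degree
$n$ and the chosen directions, and the plane field of $\tau^NK$ is homologous to $\xi$ for
large~$N$. Thus $K_0$ is good for $0$ and $K_1$ is good for~$1$. By Lemma~\ref{l:fibered} and
Proposition~\ref{p:unique}, any two links that are good for the same $s$ are equivalent
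under~$\approx$. Since $[0,1]$ is compact and connected, the theorem reduces to the following
claim: \emph{for each $s_0\in[0,1]$ there are links $L_s$, good for $s$ and all equivalent, defined
for the ordinary values $s$ near~$s_0$.}

First build a curve $L$ for the function $h_{s_0}$. On the levels in $[-\kappa,\kappa]$ let it
agree with~$K_0$. Through each nondegenerate critical point in $W$ draw a short piece of the axis,
with the chosen direction. At a degenerate point \eqref{e:birth} draw a small cross made of the
$y$--axis and the $x$--axis, oriented by the directions of the branches of index $1$ and $2$ that
meet there. Now join up these pieces by monotone strands, working upward. This is possible because
the regular levels are connected and $n$ is large. The numbers of strands match at the top because
both ends of $W$ are annuli, so that $W$ contains equally many points of index $1$ and~$2$.

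Loops in the regular levels of $h_{s_0}|_W$ generate $H_1(M)$. Indeed, a critical level in $W$ with
its critical points removed is a punctured copy of a regular level of some nearby $h_s$, and so is
connected. (If points of index $1$ and $2$ share a level, choose $s$ so that the latter is the
lower, and take a level between them.) Any loop in $M$ can be moved into $W$, cut along the
critical levels, and closed up inside these punctured levels. The resulting loops can be pushed
into regular levels. So, by letting strands describe such loops, we can change either $L_\up$ or
$L_\dn$ by an arbitrary element of $H_1(M)$. Use this to make $L$ nullhomologous, and mark it by a
$2$--chain that it bounds.

For $s$ near $s_0$, move $L$ by a small isotopy that follows the nondegenerate critical points and
the chart \eqref{e:birth}. If there is no cross, this gives mutually isotopic marked links $L_s$
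adapted to~$h_s$. If there is a cross, resolve it as follows.
\begin{itemize}
\item For $\mu>0$, raise the $y$--axis near the origin to the height $z=\sqrt{\mu/3}$ of the new
point of index~$1$, and lower the $x$--axis to the height $z=-\sqrt{\mu/3}$ of the new point of
index~$2$.
\item For $\mu<0$, smooth the cross within the plane $z=0$, respecting orientations. After changing
the sign of $x$ if necessary, this gives the two branches of a hyperbola $xy=\eta^2$, joined to the
axes so that $x^2-y^2$ remains monotone. One of them ascends and the other descends.
\end{itemize}
In both cases we get a marked link $L_s$ adapted to $h_s$, whose isotopy class in $M\setminus U$
depends only on the sign of~$\mu$.

To compare the two resolutions, take $\mu<0$. The segment $a=\{x=y,\ |x|\le\eta,\ z=0\}$ lies in a
regular level and joins the two branches of the hyperbola. Consider the bands with core $a$ directed
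by the vector fields
\[
\nu_\pm=\bigl(x,\,-x,\,\pm(\eta^2-x^2)\bigr).
\]
They differ by one full turn. The first is transverse to the levels, because
$dh_s(\nu_+)=4x^2+|\mu|(\eta^2-x^2)>0$. The edge $a+t\nu_-$ of the second joins the two halves of the
$x$--axis and passes under the other edge. So surgery along the second band gives the resolution used
for $\mu>0$. By Lemma~\ref{l:moves}(c), all the links $L_s$ are equivalent.

In particular, the plane fields of the open books $\tau^NL_s$ are all homologous for large~$N$. If we
add a class $\gamma\in H_1(M)$ to $L_\dn$ and $-\gamma$ to $L_\up$, then $L$ stays nullhomologous, and
by Lemma~\ref{l:fibered} the homology class of these plane fields changes by $\pm\gamma$. For a suitable
$\gamma$ they become homologous to~$\xi$. The corresponding links $L_s$ are good and equivalent for
ordinary $s$ close enough to $s_0$, which proves the claim and the theorem.
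\end{proof}

\begin{remark}
This proof uses plumbings of both signs freely. It does not recover two complements to the theorem that
Giroux and Goodman draw from contact geometry: the bound on the number of negative plumbings, and the
version for connected bindings that uses only trefoil and figure-eight plumbings.
\end{remark}

\end{document}
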